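\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{\bf A short proof of the multiplicative Duffin--Schaeffer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-12mm}

\begin{abstract}
The Koukoulopoulos--Maynard Theorem determines how well a typical real number can be approximated by reduced fractions. Fr\"uhwirth and Hauke extended it to multiplicative approximation in every dimension by means of a delicate variance estimate. We give a one-page proof of their theorem, which uses only the statement of the one-dimensional case, Fubini's Theorem and the Borel--Cantelli lemmas. The idea is to replace the approximation errors by independent uniform random variables, one coordinate at a time. No such replacement changes the measure of the limsup set, so convergence and divergence are settled together and no overlaps have to be estimated. The same argument applies to arbitrary downward closed targets.
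\end{abstract}

\section{Introduction and main results}

\subsection{Metric approximation in dimension one}

Let $\psi:\N\to[0,\infty)$. A basic problem of metric number theory is to decide whether a typical $\alpha\in[0,1]$ lies within $\psi(q)/q$ of a fraction $a/q$ for infinitely many $q$. For decreasing $\psi$, Khintchine \cite{Khintchine} showed that this happens precisely when $\sum_q\psi(q)$ diverges. Duffin and Schaeffer \cite{DS} found that this criterion fails for general $\psi$, and proposed a substitute in which only reduced fractions are admitted. Accordingly, put
\[
\lVert q\alpha\rVert':=\min\{\lvert q\alpha-a\rvert : a\in\Z,\ \gcd(a,q)=1\}.
\]
Their conjecture is now the following theorem, where ``i.m.'' abbreviates ``infinitely many''.

\begin{thm*}[Koukoulopoulos--Maynard, 2020]
For every function $\theta:\N\to[0,\infty)$,
\[
\lambda_1\big(\{\alpha\in[0,1]:\lVert q\alpha\rVert'\le\theta(q)\text{ for i.m. }q\}\big)=
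\begin{cases}
1,&\text{if }\sum_{q}\frac{\varphi(q)}{q}\theta(q)=\infty,\\[1mm]
0,&\text{if }\sum_{q}\frac{\varphi(q)}{q}\theta(q)<\infty.
\end{cases}
\]
\end{thm*}

The divergent case is \cite[Theorem 1]{KM}; note that $\theta$ is not required to be bounded. A second proof is given in \cite{HVW}. The convergent case follows from the first Borel--Cantelli lemma, because the condition $\lVert q\alpha\rVert'\le\theta(q)$ defines, modulo $1$, a union of $\varphi(q)$ intervals of length $2\theta(q)/q$.

\subsection{Multiplicative approximation in higher dimensions}

In multiplicative approximation, the setting of Littlewood's conjecture, one asks for the product of the errors in $k$ coordinates to be small. Gallagher \cite{Gallagher} proved the analogue of Khintchine's Theorem for decreasing $\psi$. For general $\psi$, Beresnevich, Haynes and Velani \cite{BHV} showed that
\[
D_k^\times(\psi):=\Big\{\alpha\in[0,1]^k:\prod_{i=1}^k\lVert q\alpha_i\rVert'\le\psi(q)\text{ for i.m. }q\Big\}
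\]
always has measure $0$ or $1$, and they conjectured a criterion separating the two cases. Fr\"uhwirth and Hauke corrected the logarithmic factor in this criterion and proved the resulting statement \cite[Theorem 1]{FH}. Our aim is to give a short proof of their theorem.

\begin{thm}[Fr\"uhwirth--Hauke, 2024]\label{main}
Let $k\ge1$. For every function $\psi:\N\to[0,1/2]$,
\[
\lambda_k\big(D_k^\times(\psi)\big)=
\begin{cases}
1,&\text{if }\sum\limits_{q\in\N}\left(\frac{\varphi(q)}{q}\right)^k\psi(q)\left(\log\frac{q}{\varphi(q)\psi(q)}\right)^{k-1}=\infty,\\[3mm]
0,&\text{if }\sum\limits_{q\in\N}\left(\frac{\varphi(q)}{q}\right)^k\psi(q)\left(\log\frac{q}{\varphi(q)\psi(q)}\right)^{k-1}<\infty.
\end{cases}
\]
\end{thm}

The case $k=1$ is the Koukoulopoulos--Maynard Theorem for $\psi\le1/2$. As in \cite{FH}, we take that theorem as known, and the problem is to pass to $k\ge2$. In the divergent case, Fr\"uhwirth and Hauke fix $\alpha_2,\dots,\alpha_k$ and apply it to $\alpha_1$. The difficulty is then to show that
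\begin{equation}\label{fibre}
\sum_{q\in\N}\frac{\varphi(q)}{q}\,\frac{\psi(q)}{\lVert q\alpha_2\rVert'\cdots\lVert q\alpha_k\rVert'}=\infty
\qquad\text{for almost all }(\alpha_2,\dots,\alpha_k).
\end{equation}
Having treated the denominators with large $\varphi(q)/q$ by a theorem from \cite{BHV}, they obtain \eqref{fibre} from an asymptotically sharp second moment bound. This involves truncating the summands, approximating them by step functions, inserting the overlap estimate of Aistleitner, Borda and Hauke \cite{ABH}, and adapting the proof of the quantitative Koukoulopoulos--Maynard Theorem given in \cite{ABH}. The convergent case is handled by a separate argument on the gaps between reduced residues.

We need none of these steps. Instead, we read the one-dimensional theorem as a comparison: the numbers $\frac{\varphi(q)}{q}\lVert q\alpha\rVert'$ fall below a given sequence infinitely often with exactly the same probability as independent uniform random variables do. As this holds for \emph{every} sequence, it holds for sequences that depend on the other coordinates. We can therefore exchange the $k$ coordinates for random sequences one after another. At the end, different denominators give independent events, and the Borel--Cantelli lemmas finish the proof.

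\subsection{Further results and related work}

Exchanging variables one at a time is the device of Lindeberg's proof of the central limit theorem \cite{Lindeberg}. In the present subject, Fubini's Theorem underlies the cross fibering principle of \cite{BHV}, which lifts zero-one laws to higher dimensions but does not decide between $0$ and $1$. The fibrewise use of the Koukoulopoulos--Maynard Theorem comes from \cite{FH}; see Chow \cite{Chow} for an earlier fibrewise use of a Duffin--Schaeffer-type theorem.

The closest argument that we know is due to Tan and Zhou \cite[Lemma 2.1]{TZ}. For a \emph{single} denominator $q$, they normalise the errors as we do (up to a factor $2$) and replace them in turn by uniform variables. This gives the measure of the $q$-th approximation set up to constants, and with it the convergent case. Our volume computation in Section \ref{sec_deduction} is essentially the same as theirs. What is new here is that we replace the whole \emph{sequence} of errors inside the limsup event, using a fresh random variable for each $q$. This removes the dependence between denominators, which is the obstacle in the divergent case.

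Tan and Zhou treat divergence by second moments, allowing inhomogeneous shifts, but in the coprime setting they need arithmetic conditions on the denominators. The problem without coprimality was solved for $k\ge2$ by Hauke-Treuer and Ram\'irez \cite{HR}, using second moments and GCD sums. As far as we know, the proof in \cite{FH} is the only earlier proof of Theorem \ref{main} in full.

Our argument hardly uses the hyperbolic shape of the target. Call $H\subseteq(0,\infty)^k$ \emph{downward closed} if $y\in H$ and $0<y_i'\le y_i$ for all $i$ imply $y'\in H$. Targets of this kind go back to Gallagher \cite{Gallagher}, who assumed their volumes to be decreasing.

\begin{thm}\label{general}
Let $k\ge1$ and let $H_q\subseteq(0,\infty)^k$, $q\in\N$, be downward closed Borel sets. The set of $\alpha\in[0,1]^k$ with $(\lVert q\alpha_1\rVert',\dots,\lVert q\alpha_k\rVert')\in H_q$ for i.m.\ $q$ has measure $1$ if
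\begin{equation}\label{general_series}
\sum_{q\in\N}\left(\frac{\varphi(q)}{q}\right)^k\lambda_k\Big(H_q\cap\big(0,q/\varphi(q)\big]^k\Big)
\end{equation}
diverges, and measure $0$ otherwise.
\end{thm}

Without coprimality, divergence of the sum of the volumes does not suffice for such targets \cite[Theorem 2]{HR}. For boxes, Theorem \ref{general} reads as follows.

\begin{cor}\label{boxes}
Let $\psi_1,\dots,\psi_k:\N\to[0,\infty)$. The set of $\alpha\in[0,1]^k$ for which the system $\lVert q\alpha_i\rVert'\le\psi_i(q)$, $1\le i\le k$, has i.m.\ solutions $q$ has measure $1$ if
\[
\sum_{q\in\N}\prod_{i=1}^k\min\Big\{1,\frac{\varphi(q)}{q}\psi_i(q)\Big\}=\infty,
\]
and measure $0$ otherwise.
\end{cor}

For $k\ge2$, the case of cubes is due to Pollington and Vaughan \cite{PV}. Harman treated boxes under a condition on the relative sizes of their sides; his result is stated in \cite[Section 2]{Li}.

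\subsection{Open questions}

Our method only detects whether there are infinitely many solutions. It does not give the asymptotic formula for their number that is asked for in \cite{FH}. Nor does it settle the inhomogeneous version of Theorem \ref{main} for $k\ge2$, raised in \cite{FH,TZ}, since the one-dimensional statement that it would require fails for some shifts \cite{HL}.

\subsection{Notation}

We write $\lambda_k$ for Lebesgue measure on $\R^k$ and $\varphi$ for Euler's function. The relation $f\asymp_k g$ means that each of $f,g$ is at most a constant multiple of the other, with constants depending only on $k$. Terms with $\psi(q)=0$ in the series of Theorem \ref{main} are read as $0$.

Let $X:=[0,1]\setminus\Q$. Let $\Omega$ be the space of sequences $u:\N\to(0,1]$, with the product measure $\PP$ under which the values $u(q)$ are independent and uniformly distributed. The product measure on $\Omega^k$ is denoted by $\PP_k$. Finally, we define the normalised error
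\[
d_q(x):=\frac{\varphi(q)}{q}\lVert qx\rVert'.
\]
This function is continuous, so all limsup sets below are measurable, and it is positive on $X$.

\section{Proof of the main result}

\subsection{Proof of Theorem \ref{main} assuming a replacement principle}\label{sec_deduction}

Both cases of the theorem follow from one identity, which is proved in Section \ref{sec_replacement}.

\begin{proposition}\label{replacement}
For every $k\ge1$ and every $\Psi:\N\to[0,\infty)$,
\[
\lambda_k\Big(\Big\{\alpha\in X^k:\prod_{i=1}^k d_q(\alpha_i)\le\Psi(q)\text{ for i.m. }q\Big\}\Big)
=\PP_k\Big(\prod_{i=1}^k u_i(q)\le\Psi(q)\text{ for i.m. }q\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Psi(q):=(\varphi(q)/q)^k\psi(q)\le1/2$. The left-hand side of Proposition \ref{replacement} is then $\lambda_k(D_k^\times(\psi))$. On the right-hand side, the events belonging to different $q$ are independent and have probabilities $V_k(\Psi(q))$, where
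\[
V_k(s):=\lambda_k\big(\{y\in(0,1]^k:y_1\cdots y_k\le s\}\big).
\]
By the two Borel--Cantelli lemmas, $\lambda_k(D_k^\times(\psi))$ is $1$ if $\sum_qV_k(\Psi(q))$ diverges, and $0$ otherwise.

It remains to identify this series. Clearly $V_k(0)=0$. For $0<s\le1$ we have $V_1(s)=s$ and $V_{k+1}(s)=s+\int_s^1V_k(s/y)\,\mathrm{d}y$, so by induction
\[
V_k(s)=s\sum_{j=0}^{k-1}\frac{(\log(1/s))^j}{j!}.
\]
In particular, $V_k(s)\asymp_k s(\log(1/s))^{k-1}$ for $0<s\le1/2$. Moreover, if $\psi(q)>0$, then
\[
\log\frac1{\Psi(q)}=k\log\frac{q}{\varphi(q)}+\log\frac1{\psi(q)}\asymp_k\log\frac{q}{\varphi(q)\psi(q)},
\]
because both terms in the middle are non-negative. Hence
\[
V_k(\Psi(q))\asymp_k\left(\frac{\varphi(q)}{q}\right)^k\psi(q)\left(\log\frac{q}{\varphi(q)\psi(q)}\right)^{k-1}.\qedhere
\]
\end{proof}

\subsection{The replacement principle}\label{sec_replacement}

\begin{lem}\label{one}
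For every $t:\N\to[0,\infty)$, the two numbers
\[
\lambda_1\big(\{x\in X:d_q(x)\le t(q)\text{ for i.m. }q\}\big)
\quad\text{and}\quad
\PP\big(u(q)\le t(q)\text{ for i.m. }q\big)
\]
both equal $1$ if $\sum_qt(q)=\infty$, and both equal $0$ otherwise.
\end{lem}

\begin{proof}
For the first number, apply the Koukoulopoulos--Maynard Theorem to $\theta(q)=q\,t(q)/\varphi(q)$. For the second, apply the Borel--Cantelli lemmas: the events $u(q)\le t(q)$ are independent with probabilities $\min\{1,t(q)\}$, and $\sum_q\min\{1,t(q)\}$ diverges exactly when $\sum_qt(q)$ does.
\end{proof}

\begin{proof}[Proof of Proposition \ref{replacement}]
Equip $X^k\times\Omega^k$ with the probability measure $\mu:=\lambda_k\otimes\PP_k$. For $0\le j\le k$, let $E_j$ be the set of points $(\alpha_1,\dots,\alpha_k,u_1,\dots,u_k)$ such that
\[
\prod_{i\le j}u_i(q)\prod_{i>j}d_q(\alpha_i)\le\Psi(q)\quad\text{for i.m. }q.
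\]
We have to prove $\mu(E_0)=\mu(E_k)$, so it suffices to show that $\mu(E_{j-1})=\mu(E_j)$ for $1\le j\le k$.

Fix all variables except $\alpha_j$ and $u_j$, and put
\[
t(q):=\frac{\Psi(q)}{\prod_{i<j}u_i(q)\prod_{i>j}d_q(\alpha_i)}\in[0,\infty).
\]
This sequence depends only on the fixed variables. The corresponding fibres of $E_{j-1}$ and $E_j$ are, respectively,
\[
\{\alpha_j\in X:d_q(\alpha_j)\le t(q)\text{ for i.m. }q\}\times\Omega
\quad\text{and}\quad
X\times\{u_j\in\Omega:u_j(q)\le t(q)\text{ for i.m. }q\}.
\]
By Lemma \ref{one} they have the same measure, whatever the values of the fixed variables. Fubini's Theorem gives $\mu(E_{j-1})=\mu(E_j)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{rem*}
To see what has become of the variance estimate, take $k=2$ and $\Psi$ as in the proof of Theorem \ref{main}. Computing $\mu(E_1)$ by Lemma \ref{one} in the two possible orders yields
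\[
\lambda_1\Big(\Big\{x\in X:\sum_{q}\frac{\Psi(q)}{d_q(x)}=\infty\Big\}\Big)
=\PP\Big(\sum_{q}\frac{\Psi(q)}{u(q)}=\infty\Big).
\]
The series on the left is the one in \eqref{fibre}, whose correlations are estimated in \cite{FH}. The series on the right has independent terms.
\end{rem*}

\subsection{Proof of Theorem \ref{general} and Corollary \ref{boxes}}

\begin{proof}[Proof of Theorem \ref{general}]
Put $G_q:=\frac{\varphi(q)}{q}H_q$, and now define $E_j\subseteq X^k\times\Omega^k$ by the condition
\[
\big(u_1(q),\dots,u_j(q),d_q(\alpha_{j+1}),\dots,d_q(\alpha_k)\big)\in G_q\quad\text{for i.m. }q.
\]
The measure to be determined is $\mu(E_0)$. Let $1\le j\le k$ and fix all variables except $\alpha_j$ and $u_j$. Since $G_q$ is downward closed, the values of the $j$-th entry that place the vector in $G_q$ form a possibly empty interval $I_q\subseteq(0,\infty)$ with endpoints $0$ and $t(q)\in[0,\infty]$. The fibres of $E_{j-1}$ and $E_j$ are given by $d_q(\alpha_j)\in I_q$ for i.m.\ $q$ and by $u_j(q)\in I_q$ for i.m.\ $q$, respectively.

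If $t(q)=\infty$ for i.m.\ $q$, both fibres are all of $X\times\Omega$. Otherwise we discard the finitely many such $q$. For the remaining ones we have $(0,t(q)/2]\subseteq I_q\subseteq(0,t(q)]$, so Lemma \ref{one}, applied to $t/2$ and to $t$, shows that the two fibres have the same measure. As before, Fubini's Theorem gives $\mu(E_0)=\dots=\mu(E_k)$.

Finally, $E_k$ is the limsup of independent events, whose probabilities $\lambda_k(G_q\cap(0,1]^k)$ are the terms of \eqref{general_series}. The Borel--Cantelli lemmas give the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{boxes}]
Apply Theorem \ref{general} with $H_q=(0,\psi_1(q)]\times\dots\times(0,\psi_k(q)]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABH}
C.~Aistleitner, B.~Borda, and M.~Hauke.
On the metric theory of approximations by reduced fractions: a quantitative Koukoulopoulos--Maynard theorem.
{\em Compos. Math.}, 159(2):207--231, 2023.

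\bibitem{BHV}
V.~Beresnevich, A.~Haynes, and S.~Velani.
Multiplicative zero-one laws and metric number theory.
{\em Acta Arith.}, 160(2):101--114, 2013.

\bibitem{Chow}
S.~Chow.
Bohr sets and multiplicative Diophantine approximation.
{\em Duke Math. J.}, 167(9):1623--1642, 2018.

\bibitem{DS}
R.~Duffin and A.~Schaeffer.
Khintchine's problem in metric Diophantine approximation.
{\em Duke Math. J.}, 8(2):243--255, 1941.

\bibitem{FH}
L.~Fr\"uhwirth and M.~Hauke.
The Duffin--Schaeffer Conjecture for multiplicative Diophantine approximation.
{\em Preprint, arXiv:2403.11257}, 2024.

\bibitem{Gallagher}
P.~Gallagher.
Metric simultaneous Diophantine approximation.
{\em J. London Math. Soc.}, 37:387--390, 1962.

\bibitem{HVW}
M.~Hauke, S.~Vazquez Saez, and A.~Walker.
Proving the Duffin--Schaeffer conjecture without GCD graphs.
{\em Preprint, arXiv:2404.15123}, 2024.

\bibitem{HR}
M.~Hauke-Treuer and F.~A. Ram\'irez.
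On metric multiplicative Diophantine approximation.
{\em Preprint, arXiv:2611.24582}, 2026.

\bibitem{HL}
Y.~He and L.~Liao.
Counterexamples to the inhomogeneous Duffin--Schaeffer conjecture for a residual set of shifts.
{\em Preprint, arXiv:2609.30870}, 2026.

\bibitem{Khintchine}
A.~Khintchine.
Einige S\"atze \"uber Kettenbr\"uche, mit Anwendungen auf die Theorie der Diophantischen Approximationen.
{\em Math. Ann.}, 92:115--125, 1924.

\bibitem{KM}
D.~Koukoulopoulos and J.~Maynard.
On the Duffin--Schaeffer conjecture.
{\em Ann. of Math. (2)}, 192(1):251--307, 2020.

\bibitem{Li}
L.~Li.
A note on the Duffin--Schaeffer conjecture.
{\em arXiv:1304.0488}, 2013.

\bibitem{Lindeberg}
J.~W. Lindeberg.
Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
{\em Math. Z.}, 15:211--225, 1922.

\bibitem{PV}
A.~Pollington and R.~Vaughan.
The $k$-dimensional Duffin and Schaeffer conjecture.
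{\em Mathematika}, 37(2):190--200, 1990.

\bibitem{TZ}
B.~Tan and Q.-L. Zhou.
Metric theory of inhomogeneous multiplicative Diophantine approximation.
{\em Preprint, arXiv:2612.20871}, 2026.

\end{thebibliography}

\end{document}
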